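# Exact and universal anyonization of bosons in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity in a one-dimensional Bose gas can display the correlations of anyons. Existing exact results require impenetrable particles and concern mainly one-body correlations. We construct nearest-neighbor Bose mixtures in which $n$ impurities reproduce the complete $n$-body density matrix of the anyon-Hubbard model. The correspondence is exact for any anyon interaction, statistical angle, trap and particle number, both in the ground state and during time evolution. We then prove that one-body anyonization needs no fine tuning. On a ring, every low-energy state of an impenetrable impurity has the correlator of a mixture of anyon gases, with an error bound uniform in system size. This shows that the swap model of Wang *et al.* is anyonic for $1/L\ll J_{\rm ex}/J\ll1$, and gives its exact crossover to bosonic behavior at $J_{\rm ex}\sim J/L$.

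***Introduction.***— Anyons interpolate between bosons and fermions [1]. In one dimension they can be defined in the continuum [2] or through the anyon-Hubbard model (AHM) [3], which has been realized with density-dependent hopping [4]. Their characteristic signature is a skewed momentum distribution. Time-of-flight imaging of the AHM does not give this distribution, because it detects the underlying bosons.

Impurities offer a way around this problem. Yang and Pu related the density matrices of impenetrable spinor gases to those of hard-core anyons [5]. Gamayun and coworkers found anyonic correlations for an integrable impurity at infinite repulsion [6] and in a lattice spin-charge representation [7]. Dhar *et al.* observed the effect [8]. They argued that spin waves give access only to particular anyonic correlators, and they left tunable interactions as an open problem.

Wang *et al.* described the experiment by a swap model, in which impurity and host exchange places with amplitude $J_{\rm ex}e^{i\theta}$ [9]. Their identification with the AHM rests on a formal spin-charge argument and on numerics with an adjusted $J_{\rm ex}$. Most recently, Chetcuti *et al.* obtained exact one-body anyonization at finite particle number $N$ [10]. Their scheme requires a ring, a single impurity, the strong-repulsion limit and $\theta\in2\pi\mathbb Z/N$.

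Here we give a construction free of all four restrictions, valid for correlations of every order (Theorem 1). We also show that low kinetic energy alone enforces one-body anyonization, without integrability (Theorem 2). This yields a controlled result for the unmodified swap model at finite coupling (Theorem 3). The longer proofs are in the Supplementary Materials.

***Anyon-Hubbard model.***— Let $q=e^{i\theta}$, and let $b_x$ be bosons on an open chain of $L$ sites. The anyon operators $a_x=b_x\,q^{\sum_{y<x}n_y}$ obey $a_xa_y=q\,a_ya_x$ for $x<y$. We consider

$$H_A=-\sum_xJ_x\big(b_x^\dagger q^{n_x}b_{x+1}+{\rm h.c.}\big)+\mathcal U(n_1,\dots,n_L),\tag{1}$$

where $J_x>0$ and $b_x^\dagger q^{n_x}b_{x+1}=a_x^\dagger a_{x+1}$. The real function $\mathcal U$ is arbitrary. It may contain the Hubbard term $\frac U2\sum_x n_x(n_x-1)$, a trap and longer-range interactions. We treat both the *soft-core* model (1) and the *hard-core* model, its projection onto $n_x\le1$.

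***Exact swap model.***— Take $N$ bosons: one impurity of each species $\alpha=1,\dots,n$, and $N-n$ hosts of species $n+1$. Now $n_x$ is the total occupation, and $n_{\le\alpha,x}$ and $n_{<\alpha,x}$ are partial sums over species. Define

$$H=-\sum_{x,\alpha}J_x\big(b^\dagger_{\alpha x}\,q^{\,n_{\le\alpha,x}+n_{<\alpha,x+1}}\,b_{\alpha,x+1}+{\rm h.c.}\big)+\mathcal U+H_{\rm ex}.\tag{2}$$

In the soft-core case $H_{\rm ex}=0$. In the hard-core case all hopping phases equal one, and we take, with any $J_{\rm ex}>0$,

$$H_{\rm ex}=J_{\rm ex}\sum_{x,\ \alpha<\beta}\Big[n_{\alpha x}n_{\beta,x+1}+n_{\beta x}n_{\alpha,x+1}-\big(q\,b^\dagger_{\beta x}b^\dagger_{\alpha,x+1}b_{\alpha x}b_{\beta,x+1}+{\rm h.c.}\big)\Big].\tag{3}$$

For $n=1$, the hard-core model is that of Ref. [9] plus a nearest-neighbor repulsion between impurity and host. In the soft-core model with $n=1$, the impurity hops without any phase.

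**Theorem 1.** *For all $\theta$ and $1\le n\le N$, there is an isometry $V$ from the $N$-anyon space into that of the mixture such that $HV=VH_A$ and*

$$V^\dagger b^\dagger_{1x_1}\cdots b^\dagger_{nx_n}b_{ny_n}\cdots b_{1y_1}V=\frac{(N-n)!}{N!}\,a^\dagger_{x_1}\cdots a^\dagger_{x_n}a_{y_n}\cdots a_{y_1}\tag{4}$$

*for all positions. The ground states of $H$ are exactly the images under $V$ of the ground states of $H_A$.*

The proof (Sec. I) uses an ordering-dependent phase transformation of a familiar type [2,11]. It maps Eq. (2) to a species-symmetric multicomponent AHM, a class studied in Ref. [12]. We then show that every ground state of that model is fully symmetric in the species labels. The usual positivity argument for bosons [13] does not apply to complex hopping, so we use a unique-continuation argument.

Fourier transforming Eq. (4) gives

$$\langle n_1(k_1)\cdots n_n(k_n)\rangle=\frac{(N-n)!}{N!}\langle a^\dagger_{k_1}\cdots a^\dagger_{k_n}a_{k_n}\cdots a_{k_1}\rangle ,$$

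where $n_\alpha(k)$ is the momentum occupation of species $\alpha$. Imaging one impurity therefore measures the momentum distribution of *interacting* anyons, and two impurities give their noise correlations. Distinct species are needed when $q\ne1$, since identical impurities would make the left side of Eq. (4) symmetric in their coordinates.

***Quench dynamics.***— The map $V$ is independent of $J_x$, $\mathcal U$ and $J_{\rm ex}$. Hence $H(t)V=VH_A(t)$ for any time dependence of these parameters. Starting from a ground state, the impurities follow the anyonic correlations exactly through a trap release, an interaction quench or a periodic drive.

For $n=1$ one has $b_{1y}V=N^{-1/2}a_y$, and $H$ reduces to $H_A$ once the impurity is removed. Therefore

$$\langle b^\dagger_{1x}(t)\,b_{1y}(t')\rangle=N^{-1}\langle a^\dagger_x(t)\,a_y(t')\rangle ,$$

so the removal spectrum of the impurity is that of the anyons.

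***Universality.***— Equation (3) ties the repulsion to the swap amplitude. We now ask what survives without this tuning. Ordinary perturbation theory cannot decide, because the level spacings vanish as $L\to\infty$.

Consider one impurity ($\downarrow$) and $N-1$ hosts ($\uparrow$) on a ring without double occupancy. Let $\rho=N/L\in[\rho_0,1-\rho_0]$ for a fixed $\rho_0>0$, and $k_F=\pi\rho$. Let $T$ be the nearest-neighbor hopping Hamiltonian of both species, with amplitude $-J$ and lowest eigenvalue $E_0$.

Let $C$ be the unitary that passes the impurity label to the next particle on the right. It commutes with $T$. Writing $C=e^{-i\lambda}$, every state $\psi$ defines a probability distribution $\mu_\psi$ of $\lambda\in(-\pi,\pi]$. For $r\ge1$ we compare

$$G_r=\sum_xb^\dagger_{\downarrow,x+r}b_{\downarrow x}\qquad\text{and}\qquad g_\lambda(r)=\rho^{-1}\,\Omega\big(b_r^\dagger e^{-i\lambda N_{(0,r)}}b_0\big).$$

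Here $\Omega$ is the ground-state expectation of spinless hard-core bosons at density $\rho$ on the infinite chain, and $N_I$ counts the particles in $I$. Thus $g_\lambda(r)=\langle a_r^\dagger a_0\rangle/\rho$ for hard-core anyons of angle $\lambda$.

**Theorem 2.** *There are constants $\kappa=\kappa(\rho_0)\in(0,1)$ and $c_r=c_r(\rho_0)$ such that every normalized $\psi$ with $\langle T\rangle_\psi\le E_0+\varepsilon J$ satisfies*

$$\Big|\langle G_r\rangle_\psi-\int g_\lambda(r)\,d\mu_\psi(\lambda)\Big|\le c_r\,(\varepsilon+1/L)^\kappa .\tag{5}$$

The state need not be an eigenstate or a product of spin and charge. Sections II–V prove the corresponding statement for every finite-range impurity observable. The difficulty is that the impurity singles out one particle, so averages over the whole gas do not suffice. The same difficulty arises for a single eigenvalue gap of a random matrix [14].

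***The original swap model.***— On a ring, the Hamiltonian of Ref. [9] is

$$H_{\rm swap}=T-J_{\rm ex}\big(e^{i\theta}S+{\rm h.c.}\big),\qquad S=\sum_xb^\dagger_{\uparrow x}b^\dagger_{\downarrow,x+1}b_{\downarrow x}b_{\uparrow,x+1}.$$

**Theorem 3.** *(i) For $0<J_{\rm ex}\le J$ and any $\theta$, every ground state of $H_{\rm swap}$ obeys*

$$|\langle G_r\rangle-g_\theta(r)|\le c_r\Big(\frac{J_{\rm ex}}J+\frac J{LJ_{\rm ex}}\Big)^{\kappa/2}.\tag{6}$$

*(ii) Let $0\le\theta<\pi$, and let $L\to\infty$ with $N/L\to\rho$ and $LJ_{\rm ex}/J\to u\in[0,\infty)$. Then $\langle G_r\rangle\to g_{\lambda_*}(r)$, where $\lambda_*$ is the unique solution in $[0,\theta]$ of*

$$\frac{\sin k_F}{\pi}\,\lambda_*=uA\sin(\theta-\lambda_*),\qquad A=\rho-\frac{\sin^2k_F}{\pi^2\rho}>0.\tag{7}$$

The proof is in Sec. VI. The limits $L\to\infty$ and $J_{\rm ex}\to0$ do not commute. Taking $L\to\infty$ first gives anyons of angle $\theta$, while the opposite order gives bosons. In between, the observed angle differs from the swap phase, because a spin wave twists the boundary condition of the charges and costs kinetic energy.

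***Effective realization.***— Theorem 2 also covers Hamiltonians with real couplings. Consider hard-core hosts on a ring with $1/\rho$ an integer, and an impurity with hopping $J'$ and finite on-site repulsion $U_{\uparrow\downarrow}$. In Sec. VI we show that any lowest state of total momentum $P$ obeys

$$|\langle G_r\rangle-g_{P/\rho}(r)|\le c_r\Big(\frac J{U_{\uparrow\downarrow}}+\frac{|J'-J|}J+\frac1L\Big)^{\kappa/2}.\tag{8}$$

The relation $\theta=P/\rho$ of Refs. [6,8] is therefore stable against finite repulsion and mass imbalance, uniformly in $N$.

***Conclusion and outlook.***— Impurities can reproduce the reduced density matrices of interacting lattice anyons exactly and to every order. At the one-body, hard-core level, low energy alone produces the effect.

Theorems 2 and 3 concern rings and fixed distances $r$, so they control the momentum distribution at any fixed resolution. They do not determine the decay exponent as $r\to\infty$ at fixed $J_{\rm ex}$. Our exponent $\kappa$ is small and has not been optimized. The optimal rate and a non-Abelian version of Theorem 1 remain open.

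---

# Supplementary Materials

## I. Proof of Theorem 1

*The isometry.* Define the unitary

$$W=q^{\mathcal I},\qquad \mathcal I=\sum_{\alpha<\beta}\sum_{y<x}n_{\beta y}n_{\alpha x}.$$

Moving a particle of species $\alpha$ from $x+1$ to $x$ changes $\mathcal I$ by $n_{<\alpha,x+1}-n_{>\alpha,x}$. The swap written out in Eq. (3) raises $\mathcal I$ by one. Hence $H_0=W^\dagger HW$ has the species-independent hopping $b^\dagger_{\alpha x}q^{n_x}b_{\alpha,x+1}$, and its swap term is Eq. (3) with $q=1$.

Let $\chi$ be the normalized uniform superposition of the $N!/(N-n)!$ arrangements of species labels. In first quantization, the hopping of $H_0$ acts only on positions, and the swap term annihilates $\chi$. So $H_0(\varphi\otimes\chi)=(H_A\varphi)\otimes\chi$, and the isometry $V\varphi=W(\varphi\otimes\chi)$ satisfies $HV=VH_A$.

Identify spinless states with host states. Then

$$b_{ny_n}\cdots b_{1y_1}(\varphi\otimes\chi)=\sqrt{(N-n)!/N!}\;b_{y_n}\cdots b_{y_1}\varphi .$$

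In $a_{y_n}\cdots a_{y_1}$, the string of $a_{y_\alpha}$ counts the particles strictly to the left of $y_\alpha$ that have not yet been removed. These are the ones with label greater than $\alpha$. The strings therefore multiply to $q^{\mathcal I}$, and

$$b_{ny_n}\cdots b_{1y_1}V\varphi=\sqrt{(N-n)!/N!}\;a_{y_n}\cdots a_{y_1}\varphi .$$

This proves Eq. (4).

*The ground-state energy.* Write a configuration as $X=(x_1\le\dots\le x_N)$. For a first-quantized wave function $\Psi$, set $\psi(X)=(N!/\prod_xn_x!)^{1/2}\Psi(X;\cdot)$, a vector in the space of labels. This preserves the norm. Let $P_j$ exchange labels $j$ and $j+1$. Bose symmetry requires $P_j\psi(X)=\psi(X)$ whenever $x_j=x_{j+1}$.

By this symmetry, a hop to the left can be assigned to the first particle on its site, and a hop to the right to the last. The order of the labels is then unchanged, and the normalization of $\psi$ supplies the usual bosonic matrix elements. Thus

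$$\langle H_0\rangle=\langle\psi|H_A\otimes1|\psi\rangle+\frac{J_{\rm ex}}2\sum_j\sum_{X:\,x_{j+1}=x_j+1}\|(1-P_j)\psi(X)\|^2,$$

where the last term is absent in the soft-core case. So $H_0$ is bounded below by the ground-state energy of $H_A$, and $\varphi\otimes\chi$ attains this bound when $\varphi$ is a ground state.

*No other ground states.* Let $\psi$ be a ground state of $H_0$, and fix $j$. Then $\xi=(1-P_j)\psi$ solves the ground-state equation of $H_A\otimes1$. It vanishes whenever the gap $x_{j+1}-x_j$ takes its least allowed value, which is $0$ for soft cores and $1$ for hard cores.

Suppose $\xi\ne0$. In its support choose $X$ with the smallest gap $g$ and, among those, with the largest $x_j$. Let $X'$ be obtained by $x_j\to x_j+1$. This configuration is allowed and has gap $g-1$, so $\xi(X')=0$.

A hop changes one ordered coordinate by one. The only neighbors of $X'$ with gap at least $g$ are therefore $X$ and, if allowed, the configuration obtained from $X'$ by $x_{j+1}\to x_{j+1}+1$. The latter lies outside the support, by maximality of $x_j$. The eigenvalue equation at $X'$ reduces to $\langle X'|H_A|X\rangle\,\xi(X)=0$, which is impossible because the matrix element is nonzero.

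Hence $P_j\psi=\psi$ for every $j$, so $\psi=\varphi\otimes\chi$ with $\varphi$ a ground state of $H_A$. ∎

## II. Impurity observables and conserved charges

From now on $J=1$. Constants $c$ and $O(\cdot)$ depend only on $r$ and $\rho_0$. Put $\epsilon=\varepsilon+1/L$. We may assume that $\epsilon$ is smaller than such a constant, since otherwise Theorem 2 is trivial.

Let $B=Bn_0$ be a number-conserving spinless operator on $[-r,r]$ with $\|B\|\le c$, and let $B_y$ be its translate by $y$. Define $K[B]$ as follows. If the impurity is at $y$, apply $B_y$ to the occupations, and give the impurity label to the particle that has the same rank within $[y-r,y+r]$. Each row and column of $K[B]$ has $O(1)$ nonzero entries, so $\|K[B]\|\le c$.

Any translation-invariant, number-conserving observable acting within distance $r$ of the impurity has the form $\sum_{|m|\le2r}C^mK[B^{(m)}]$, where $m$ is the change of rank. In particular,

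$$S=C\,K[n_0n_1],\qquad G_r=\sum_{m=0}^{r-1}C^mK\big[b_r^\dagger\,\mathbf 1(N_{(0,r)}=m)\,b_0\big].$$

We will prove that, for normalized $\psi,\psi'$ with $\langle T\rangle\le E_0+\varepsilon$,

$$\big|\langle\psi'|K[B]|\psi\rangle-\rho^{-1}\Omega(B)\langle\psi'|\psi\rangle\big|\le c\,\epsilon^\kappa.\tag{S1}$$

Taking $\psi'=C^{-m}\psi$ then gives Theorem 2. Since $K[n_0]=1$, we may subtract a multiple of $n_0$ and assume $\Omega(B)=0$. Write $K=K[B]$ and $K_m=C^{-m}KC^m$.

This section shows that $K_m$ and $K$ have nearly equal matrix elements when $m/\rho$ is close to an integer. Sections III–V show that the average of $K_m$ over such $m$ is small.

*Eigenstates.* We use the standard spin-charge basis [10,15]. Let $j$ be the rank of the impurity among $x_1<\dots<x_N$. A complete set of eigenfunctions of $T$ is

$$e^{i\lambda j}\det(e^{ik_ax_b}),\qquad\lambda\in\tfrac{2\pi}N\mathbb Z\cap(-\pi,\pi],\qquad e^{ik_aL}=(-1)^{N-1}e^{i\lambda},$$

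with $k_a\in(-\pi,\pi]$. The last condition holds because a particle crossing the boundary shifts $j$ by one.

On these states $C=e^{-i\lambda}$ and $T=-2\sum_a\cos k_a$. The one-site translation is $\mathcal T=e^{-i\sum_ak_a}$. The projected current $Q=\frac i2\sum_{x,\sigma}(b^\dagger_{\sigma,x+1}b_{\sigma x}-{\rm h.c.})$ equals $\sum_a\sin k_a$.

At given $\lambda$, the lowest state fills the $N$ allowed momenta in $(-k_F,k_F]$, which are centered at $\lambda/L$. For this sea, $\sum_a k_a=\rho\lambda$ and $Q=\lambda\sin k_F/\pi+O(L^{-2})$. Its energy exceeds $E_0=-2\sin k_F/\sin(\pi/L)$ by

$$e(\lambda)=|E_0|\,[1-\cos(\lambda/L)]=\frac{\sin k_F}{\pi L}\lambda^2+O(L^{-3}).\tag{S2}$$

Consider any eigenstate with excess energy $E=T-E_0$, viewed as particles and holes added to the sea with the same $\lambda$. Put $d(k)=\big||k|-k_F\big|$. Since $d(k)\le c|\cos k-\cos k_F|$, the sum of $d(k)$ over these particles and holes is at most $cE$.

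Let $v$ be the net number of particles added at $k>0$. For an odd Lipschitz function $h$ on $[-\pi,\pi]$, the excitations change $\sum_ah(k_a)$ by $2v\,h(k_F)+O(E)$. With $\Lambda=\lambda+2\pi v$, this gives

$$\sum_ak_a=\rho\Lambda+O(E),\qquad \frac{\pi Q}{\sin k_F}=\Lambda+O(E+L^{-2}).$$

*Shifting the label.* Let $M\ge1$, and let $0\le m\le M$ and $s$ be integers with $|m/\rho-s|\le\delta\le\frac12$. The unitaries $C^m=e^{-im\Lambda}$ and

$$\mathcal V=\mathcal T^s\exp[-i\pi(m-\rho s)Q/\sin k_F]$$

are diagonal in the above basis, and their phases differ by $O(M(E+L^{-2}))$. Using $|e^{it}-1|^2\le2|t|$, we find

$$\|(C^m-\mathcal V)\psi\|\le c\sqrt{M\epsilon},\tag{S3}$$

and likewise for $\psi'$.

Now $K$ commutes with $\mathcal T$. Also $\|[Q,K]\|\le c$, because only bonds near the impurity contribute. Hence $\|\mathcal V^\dagger K\mathcal V-K\|\le c\delta$. For $\zeta(m)=\langle\psi'|K_m|\psi\rangle$ we conclude that

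$$|\zeta(m)-\zeta(0)|\le c\big(\delta+\sqrt{M\epsilon}\big)\quad\text{if }0\le m\le M\text{ and }{\rm dist}(m/\rho,\mathbb Z)\le\delta.\tag{S4}$$

## III. Twisted averages in the Fermi sea

The next estimate is a quantitative statement of Wiener–Wintner type [16]. We need it uniformly in the frequency $\omega$.

**Lemma 1.** *There is $b=b(\rho_0)\in(0,\frac18]$ with the following property. Let $B$ be number conserving and supported in $[-r,r]$, with $\|B\|\le c$ and $\Omega(B)=0$. Then, for all real $\omega$,*

$$Y=\frac1\ell\sum_{y=1}^\ell B_y\,e^{i\omega N_{(-r,y]}}\qquad\text{satisfies}\qquad\Omega(Y^\dagger Y)\le c\,\ell^{-2b}.$$

*Proof.* Under the Jordan–Wigner transformation, $\Omega$ is the free-fermion state whose two-point function is the projection $\Pi(x,y)=\sin[k_F(x-y)]/[\pi(x-y)]$. Number-conserving operators on an interval become even polynomials in the fermions $f_x$ of that interval.

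Put $B'=Be^{i\omega N_{[-r,0]}}$. A term of $\ell^2\Omega(Y^\dagger Y)$ with separation $y'-y=j+2r+1$, where $j\ge0$, equals

$$F_j=\Omega\big(A_-\,e^{i\omega N_I}A_+\big).$$

Here $I$ is an interval of $j$ sites. The operators $A_-$ and $A_+$ are translates of $B'^\dagger e^{i\omega N_{[-r,r]}}$ and $B'$ to the $2r+1$ sites just left and right of $I$. There are $O(\ell)$ terms with $|y'-y|\le2r$. It therefore suffices to show that $|\sum_{j\le j'}F_j|\le c\,\ell^{1-2b}$ for all $j'\le\ell$.

Let $z=e^{i\omega}-1$, and let $\mathbf 1_I$ be the projection onto $I$. Expand $e^{i\omega N_I}=\prod_{x\in I}(1+zn_x)$ and apply Wick's theorem. For sites outside $I$,

$$\Omega\big(f^\dagger_{x_k}\cdots f^\dagger_{x_1}f_{y_1}\cdots f_{y_k}e^{i\omega N_I}\big)=\det\begin{pmatrix}\Pi_{xy}&\Pi_{xI}\\ z\Pi_{Iy}&1+z\Pi_{II}\end{pmatrix}.\tag{S5}$$

Each $F_j$ is a combination of $O(1)$ such determinants, with bounded coefficients and $k\le4r+2$.

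*Small frequencies.* Put the origin at the left end of $I$, and let $w(x)=(1+|x|)^{1/4}$. With $u=1+|x|$ and $u'=1+|y|$, the kernel of $w\Pi w^{-1}-\Pi$ is bounded by $u'^{-1/4}\max(u,u')^{-3/4}$. The Schur test with test function $u^{-1/2}$ gives $\|w\Pi w^{-1}\|\le c_0$, for an absolute constant $c_0\ge1$.

Let $|z|\le z_0=\min(1/(2c_0),\rho_0/4)$. By the Schur complement formula, Eq. (S5) equals $D_j\det[\Gamma_j(x_a,y_b)]$, where

$$D_j=\Omega(e^{i\omega N_I}),\qquad\Gamma_j=\sum_{i\ge0}(-z)^i\,\Pi(\mathbf 1_I\Pi)^i .$$

Apply a product of $i$ factors $\Pi$ and any interval projections to a site vector within $2r+1$ of the origin. By the weighted bound, the part of the result at distance at least $j$ has norm at most $c\,c_0^{\,i}j^{-1/4}$.

Consequently, entries of $\Gamma_j$ joining opposite ends of $I$ are $O(j^{-1/4})$. Replacing the factors $\mathbf 1_I$ one at a time by a half-line projection changes the entries at the left end by at most $c\sum_ii\,2^{-i}j^{-1/4}$. The right end follows by reflection. On the supports of $A_\pm$ we thus have

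$$\Gamma_j=\Gamma_-\oplus\Gamma_++O(j^{-1/4}),$$

where $\Gamma_\pm$ are independent of $j$ and differ entrywise from $\Pi$ by at most $2|z|$. It follows that

$$F_j=D_j\,[\gamma_-\gamma_++O(j^{-1/4})],$$

where $\gamma_\pm$ is the Wick expansion of $A_\pm$ with contraction $\Gamma_\pm$. Because $\Omega(B)=0$, we have $\gamma_\pm=O(|z|)$.

Adding one site to $I$ gives, in the same way, $D_{j+1}=D_j[1+z\rho_z+O(|z|j^{-1/4})]$. Here $\rho_z$ is independent of $j$, and $|\rho_z-\rho|\le2|z|\le\rho/2$. Summing this relation and using $|D_j|\le1$ yields $|z|\,|\sum_{j\le j'}D_j|\le c\,\ell^{3/4}$. Hence $|\sum_{j\le j'}F_j|\le c\,\ell^{3/4}$.

*Other frequencies.* Let $|z|>z_0$, and let $t_i\in[0,1]$ be the eigenvalues of $\Pi_{II}$. The squared singular values of $1+z\Pi_{II}$ are $1-|z|^2t_i(1-t_i)$. Moreover,

$$\sum_it_i(1-t_i)=2\sum_{x\ge1}\min(x,j)\frac{\sin^2k_Fx}{\pi^2x^2}=\frac{\ln j}{\pi^2}+O(1).$$

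The matrix in Eq. (S5) has bounded norm. By interlacing, its determinant is at most $c$ times the product of the $j-k$ largest singular values of $1+z\Pi_{II}$. So $|F_j|\le c\,j^{-z_0^2/(2\pi^2)}$.

The lemma follows with $2b=\min(1/4,\,z_0^2/(2\pi^2))$. ∎

## IV. The gas seen from the impurity

Measure the impurity position in $\psi$, translate it to the origin, and forget its label. This defines a mixed state $\sigma$ of $N$ spinless hard-core bosons. Its kinetic energy equals the host kinetic energy in $\psi$. The impurity hopping has norm at most $2$, so the excess energy of $\sigma$ is at most $3$.

**Lemma 2.** *Let $1\le R\le c\sqrt L$. There are numbers $\nu_y\ge0$ with $\sum_{y=1}^{R+r}\nu_y^{1/2}\le cR^{3/4}$ such that every Hermitian number-conserving operator $Z$ on an interval $I\subset[1,R+r]$ satisfies*

$$|\sigma(Z)-\Omega(Z)|\le c\|Z\|\Big(\sum_{y\in I}\nu_y^{1/2}+|I|^3L^{-2}\Big).$$

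*Proof.* Let $\Omega_L$ be the spinless ground state on the ring, and let $\eta_k$ annihilate its particle and hole excitations. Split $f_y=p_y+h_y^\dagger$ into particle and hole parts, and set $\nu_y=\sigma(p_y^\dagger p_y+h_y^\dagger h_y)$.

Split $p_y$ and $h_y$ further according to whether $d(k)\le R^{-1/2}$. The parts with $d(k)\le R^{-1/2}$ have squared norm $O(R^{-1/2})$. By the energy bound, the remaining modes contain $O(R^{1/2})$ excitations in total. Hence $\sum_{y=1}^{R+r}\nu_y\le cR^{1/2}$, and Cauchy–Schwarz gives the first claim.

Next, evolve $\sigma$ with the auxiliary Lindblad equation whose jump operators are the $\eta_k$. Then $\sigma_t(\eta_k^\dagger\eta_{k'})=e^{-t}\sigma(\eta^\dagger_k\eta_{k'})$, so $\sigma_t\to\Omega_L$. In position space the equation reads

$$\frac d{dt}\sigma_t(Z)={\rm Re}\sum_y\sigma_t\big(p_y^\dagger[Z,f_y]+h_y^\dagger[Z,f_y^\dagger]\big).$$

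Only $y\in I$ contributes. By Cauchy–Schwarz, each such term is at most $4\|Z\|e^{-t/2}\nu_y^{1/2}$. Integration gives $|\sigma(Z)-\Omega_L(Z)|\le8\|Z\|\sum_{y\in I}\nu_y^{1/2}$.

Finally, the two-point function of $\Omega_L$ is $\sin(k_Fx)/[L\sin(\pi x/L)]$. On $I$ it differs from $\Pi$ by $O(|I|^3L^{-2})$ in trace norm. Interpolate linearly between the two. By Wick's theorem, the derivative of the expectation of $Z$ along the projector onto a mode $f$ is, up to sign, the expectation of $\{f^\dagger,[f,Z]\}$. This is at most $4\|Z\|$, which gives the last term. ∎

## V. Proof of Theorem 2

Set $M=\lceil\epsilon^{-1/2}\rceil$, $R=\lfloor M/\rho\rfloor$ and $\ell=\lceil R^{1/8}\rceil$. Positions are measured from the impurity. We first show that

$$\sup_\omega\Big\|\frac1M\sum_{m=0}^{M-1}e^{i\omega m}K_m\psi\Big\|\le cM^{-b/9}.\tag{S6}$$

Consider $\Sigma=\sum_{y=r+1}^RB_ye^{i\omega N_{(0,y]}}$. Divide the sum into blocks of $\ell$ terms, leaving a remainder of norm $O(\ell)$. Up to a unitary string on its left, each block is $\ell$ times a translate of $Y$. By Lemmas 1 and 2, the average of $\sigma(Y^\dagger Y)$ over the blocks is at most

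$$c\,(\ell^{-2b}+\ell R^{-1/4}+\ell^3L^{-2})\le cR^{-b/4}.$$

Hence $\|\Sigma\psi\|\le cR^{1-b/8}$. The same argument with $B=n_0-\rho$ and $\omega=0$ gives $\|(\mathcal N-M)\psi\|\le cR^{1-b/8}$, where $\mathcal N=N_{(0,R]}$.

If the $m$th host to the right of the impurity sits at $y\in(r,R]$, then $K_m$ acts as $B_y$ and $m=N_{(0,y]}$. Therefore, up to an operator of norm $O(1)$,

$$\Sigma=\sum_{m=1}^Re^{i\omega m}K_m\,\mathbf 1(m\le\mathcal N).$$

The cutoffs $\mathbf 1(m\le\mathcal N)$ and $\mathbf 1(m<M)$ differ only where $|\mathcal N-M|\ge|m-M|$. For $m\ne M$, their difference applied to $\psi$ has norm at most $\|(\mathcal N-M)\psi\|/|m-M|$, by Chebyshev's inequality. Exchanging the cutoffs thus costs at most $cR^{1-b/8}\ln R$. This proves Eq. (S6).

Now take $\delta=\frac12M^{-b/18}$ and the periodic tent function $\tau(t)=\max(0,1-{\rm dist}(t,\mathbb Z)/\delta)$. Its Fourier coefficients are nonnegative and sum to one. Equation (S6) therefore gives

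$$\Big|\sum_{m=0}^{M-1}\tau(m/\rho)\,\zeta(m)\Big|\le cM^{1-b/9}.$$

Divide $\mathbb R/\mathbb Z$ into $\lceil2/\delta\rceil$ equal arcs. One arc contains $m/\rho$ for at least $\delta M/3$ of the values $0\le m<M$. Subtracting the smallest such $m$ gives equally many values with ${\rm dist}(m/\rho,\mathbb Z)\le\delta/2$. Hence $\sum_{m=0}^{M-1}\tau(m/\rho)\ge\delta M/6$.

Equation (S4) applies wherever $\tau(m/\rho)\ne0$. Combining these bounds,

$$|\zeta(0)|\le c\big(\delta+\sqrt{M\epsilon}+M^{-b/9}/\delta\big)\le c\,\epsilon^{b/36}.$$

This proves Eq. (S1), and hence Theorem 2, with $\kappa=b/36$. ∎

## VI. The swap and Hubbard models

*Proof of Theorem 3.* Since $\Omega(n_0n_1)=\rho A$, Eq. (S1) gives

$$\langle S\rangle=A\int e^{-i\lambda}d\mu_\psi+O(\epsilon^\kappa).$$

Because $\|S\|\le1$, a ground state has excess kinetic energy at most $4J_{\rm ex}$. This excess is also at least $\int e(\lambda)\,d\mu_\psi$. Define

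$$\Phi(\lambda)=e(\lambda)+2J_{\rm ex}A\,[1-\cos(\lambda-\theta)].$$

Using the filled seas of Sec. II as trial states, we obtain

$$\int\Phi\,d\mu_\psi\le\min_\lambda\Phi(\lambda)+cJ_{\rm ex}(J_{\rm ex}+1/L)^\kappa,\tag{S7}$$

where the minimum runs over the allowed values of $\lambda$.

(i) We may assume $LJ_{\rm ex}\ge1$, since otherwise Eq. (6) is trivial. The allowed $\lambda$ nearest to $\theta$ modulo $2\pi$ has $\Phi\le c/L$. Hence

$$\int|e^{i\lambda}-e^{i\theta}|^2d\mu_\psi\le c\,\big(J_{\rm ex}+1/(LJ_{\rm ex})\big)^\kappa .$$

Since $|g_\lambda(r)-g_\theta(r)|\le(r/\rho)|e^{i\lambda}-e^{i\theta}|$, Eq. (6) follows from Theorem 2 and Cauchy–Schwarz.

(ii) Multiply Eq. (S7) by $L$. The error term tends to zero. By Eq. (S2), $L\Phi$ converges uniformly on $[-\pi,\pi]$ to

$$\Phi_\infty(\lambda)=\frac{\sin k_F}\pi\lambda^2+2uA\,[1-\cos(\lambda-\theta)].$$

So $\mu_\psi$ concentrates on the minimizers of $\Phi_\infty$. If $u=0$ or $\theta=0$, the only minimizer is $0$.

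Otherwise, any $\lambda$ with $|\lambda|>\theta$ is worse than $\theta$, and any $\lambda\in[-\theta,0)$ is worse than $-\lambda$. On $[0,\theta]$, the derivative $\Phi_\infty'$ is convex, negative at $0$ and positive at $\theta$. It therefore has exactly one zero, given by Eq. (7). Theorem 2 completes the proof. ∎

*Proof of Eq. (8).* Let $\epsilon$ now denote the bracket in Eq. (8), which we may assume small. Take $P\in(-\pi,\pi]$. The state with $N$ consecutive momenta centered at $P/N$ belongs to the basis of Sec. II. It has total momentum $P$, no double occupancy, and excess kinetic energy $O(1/L)$.

Write a lowest state of momentum $P$ as $\psi_0+\psi_1$, where $\psi_1$ is the doubly occupied part. Replacing $J'$ by $J$ changes the Hamiltonian by at most $2|J'-J|$ in norm. The hopping between the two parts has norm $O(1)$, and the kinetic energy in the doubly occupied sector is at least $E_0-c$. The variational principle gives

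$$\langle\psi_0|T-E_0|\psi_0\rangle-c\|\psi_1\|+U_{\uparrow\downarrow}\|\psi_1\|^2\le c\,\epsilon .$$

Thus $\|\psi_1\|\le c\epsilon$, and $\psi_0$ has excess kinetic energy at most $c\epsilon$.

Equation (S3) with $m=M=1$ and $s=1/\rho$ now gives $\|(C-e^{-iP/\rho})\psi_0\|\le c\sqrt\epsilon$. Apply Theorem 2 to $\psi_0/\|\psi_0\|$, and use $\|G_r\|\le1$ and the Lipschitz bound on $g_\lambda(r)$. This proves Eq. (8). ∎
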